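\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{\cM}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Characteristic Numbers of Rational Curves in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which of the classical characteristic numbers of
rational curves in projective space remain correct in odd
characteristic $p$. In the plane, the count of rational curves of
degree $d$ through general points and tangent to $b$ general lines
drops if and only if $d=p$ and $b\geq 3p-3$, or $d>p$ and $b\geq 3p-2$.
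We compute the loss for curves of degree $p$ in every projective space,
for plane curves of degree $p+1$, and at the threshold for plane curves
of every degree. In characteristic $3$, Schubert's count of twisted
cubics tangent to twelve quadrics becomes $5\,641\,326\,305\,280$.
\end{abstract}

\maketitle

\section{Introduction}

Zeuthen and Schubert counted rational curves of low degree which meet
given linear spaces and touch given hyperplanes. Fix $r,d\geq2$ and
nonnegative integers $a,b$ with
$$a+b=n:=(r+1)(d+1)-4.$$
Over an algebraically closed field of characteristic $p\neq2$, let
$N^p_d(a,b)$ be the number of integral rational curves of degree $d$ in
$\bP^r$ which meet $a$ general linear spaces of codimension two and are
tangent to $b$ general hyperplanes. Pandharipande \cite{Pan} gave an
algorithm for all the numbers $N^0_d(a,b)$. Recursions for them were
found in \cite{EK,GKP}.

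In positive characteristic, the results known to us concern low degree.
The classical numbers of nodal cubics were verified away from
characteristics $2$ and $3$ in \cite{KS,Alu}. In characteristic $2$
the counts change, as shown by Vainsencher \cite{Vai} for conics and by
Berg \cite{Ber} for plane cubics. This leaves the question of when the
classical numbers are valid. Our first result answers it for all $r$,
all $d$ and all odd $p$. Put
$$\Delta^p_d(a,b)=N^0_d(a,b)-N^p_d(a,b),\qquad \rho=(r+1)(p-1).$$

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. Then $0<N^p_d(a,b)\leq N^0_d(a,b)$. The second
inequality is strict if and only if
$$d=p\ \text{ and }\ b\geq\rho,\qquad\text{or}\qquad
d>p\ \text{ and }\ b\geq\rho+1.$$
\end{theorem}

Our second result is a formula for the loss in the first degree where
it occurs. Let $G$ be the Grassmannian of lines in $\bP^r$, let $x,y$ be
the Chern roots of the dual of its tautological subbundle, and let
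$\sigma=x+y$. Define classes $s_i$ of degree $i$ by
$$\sum_{i\geq0}s_i=\prod_{j=1}^{p-1}\bigl(1+jx+(p-j)y\bigr)^{-r-1}.$$
Then
\begin{equation}\label{eqn:p}
\Delta^p_p(a,b)=p^{a+\rho-3}\sum_{i=0}^{b-\rho}\binom{b}{\rho+i}
(p-1)^{b-\rho-i}\int_G\sigma^{2r-2-i}s_i.
\end{equation}
For example, in characteristic $3$ the number of twisted cubics tangent
to twelve general quadrics is
\begin{equation}\label{eqn:schubert}
5\,641\,326\,305\,280.
\end{equation}
Schubert's value in characteristic zero is $5\,819\,539\,783\,680$; see
\cite{KSX}.

In the plane we go further. For every $d>p$, the first nonzero loss is
\begin{equation}\label{eqn:first}
\Delta^p_d(3d-3p+1,\,3p-2)=p^{3p-2}(d-p)\binom{3d-3p+1}{2}N_{d-p},
\end{equation}
where $N_e$ is the number of complex rational curves of degree $e$
through $3e-1$ general points. Formula (\ref{eqn:p+1}) below gives all
the losses in degree $p+1$. We do not obtain the size of the loss in
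the remaining cases of Theorem \ref{thm:main}.

We work with the incidence and tangency divisors of \cite{Pan}. In
characteristic $p$ the tangency divisors acquire a base locus, formed
by the stable maps with an inseparable component. Their class
nevertheless stays nef. This forces a loss whenever the base locus
meets the incidence conditions. In degree $p$ we remove the base locus
by one blow-up, as Vainsencher did for conics in characteristic $2$.

Section \ref{sec:prelim} expresses $N^p_d(a,b)$ as an intersection
number. Theorem \ref{thm:main} is proved in Section \ref{sec:range},
formula (\ref{eqn:p}) in Section \ref{sec:line}, and the two formulas
for plane curves in Section \ref{sec:plane}. Appendix A contains the
numerical evaluations, including (\ref{eqn:schubert}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is algebraically closed of characteristic $p\neq2$.
In this section $p=0$ is allowed.

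\subsection{Stable maps}

The stack $\overline{\cM}_{0,0}(\bP^r,d)$ of stable maps is a proper
Artin stack over $\mathbb{Z}$ with finite diagonal \cite{AO}. Since
$H^1(C,f^*T_{\bP^r})=0$ in genus zero, it is smooth over the stack of
prestable curves. Its fiber $\cM$ over $k$ is therefore smooth and
irreducible of dimension $n$, and the maps with $s$ nodes have
codimension $s$. Write $\pi:\cC\to\cM$ for the universal curve,
$\omega$ for its dualizing sheaf, and $\xi=f^*\cO(1)$.

Let $\cU\subset\cM$ be the open set of immersions $\bP^1\to\bP^r$. It is
nonempty, because ramification at a given point is a condition of
codimension $r\geq2$. An immersion of $\bP^1$ is birational onto its
image, so $\cU$ has trivial stabilizers.

Other stabilizers can be nonreduced, and we use the following
convention. An integral proper stack with finite diagonal has a
generically finite cover by a projective variety, by
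\cite[Theorem 2.7]{EHKV} and Chow's lemma. We integrate a polynomial in
Chern classes on such a cover and divide by the degree of the cover.
The projection formula and restriction to Cartier divisors hold as
usual. If the stack is a gerbe over a variety $Y$, with stabilizer group
schemes of order $q$, then the integral of a class pulled back from $Y$
is $1/q$ times its integral on $Y$.

Define
$$H=\pi_*(\xi^2),\qquad T=\pi_*\bigl(\xi(\omega+\xi)\bigr).$$
The numbers $H^aT^b$ do not depend on the characteristic. To see this,
choose an integral projective cover over the Witt vectors of $k$. It is
flat over the base, and it is finite and flat over the generic point of
the special fiber of $\cU$. Hence its two fibers, as cycles, have the
same intersection numbers and the same degree over $\cU$.

We will often use the following elementary fact.

\smallskip
\noindent$(*)$ Suppose that each of $j$ families of sections of line
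bundles is parametrized by an irreducible variety and has no common
zero. Then the zero locus of $j$ general members, one from each family,
meets any given subvariety in codimension $j$ or not at all. In
particular, every component of this zero locus meets any given dense
open set.

\subsection{Resultants and discriminants}

Let $Q$ be a form of degree $m\geq1$ on $\bP^r$. Where
$Z=f^{-1}(Q=0)$ is finite, the algebra $\pi_*\cO_Z$ is locally free. Its
discriminant $\tau_Q$ is a section of
$$(\det\pi_*\cO_Z)^{-2}\cong\bigl(\det\pi_*(\omega\otimes\xi^m)\bigr)^2.$$
By Grothendieck--Riemann--Roch, this line bundle has class
$$\pi_*\bigl(m\xi(\omega+m\xi)\bigr)=mT+m(m-1)H.$$
The pairs $(f,Q)$ for which $Z$ is infinite have codimension at least
two. So $\tau_Q$ extends to all of $\cM$ and depends polynomially on $Q$.
On $\cU$ it is the discriminant of the binary form $Q\circ f$, and
tangency will mean its vanishing.

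Similarly, for $\Lambda=\{L_1=L_2=0\}$ of codimension two, the norm of
$L_2$ along $f^{-1}(L_1=0)$ extends to a section $\eta_\Lambda$ of the
Deligne pairing $\langle\xi,\xi\rangle$, whose class is $H$. As a
function of $\Lambda$, it is the Chow form of $f_*[C]$. In particular
the sections $\eta_\Lambda$ have no common zero.

By an \emph{arc} we mean a stable map over $R=k[[t]]$ whose generic
fiber lies in $\cU$. Let $C_v$ run over the noncontracted components of
its special fiber. Write $d_v$ for the degree of $f$ on $C_v$, and
$\delta_v$ for the order of vanishing along $C_v$ of the relative
differential $df$.

\begin{lemma}\label{lm:order}
For every arc and every form $Q$ of degree $m$ over $k$,
$$\ord_t\tau_Q\geq m\sum_v d_v\delta_v,$$
with equality for general $Q$.
\end{lemma}

\begin{proof}
Since $\tau_Q$ is a polynomial in $Q$ with coefficients in $R$, its order
is minimal for general $Q$. So it suffices to prove the equality.

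Away from the nodes, $t^{-\delta_v}df$ restricts to a nonzero section
$\theta_v$ of $\omega\otimes f^*T_{\bP^r}$ on $C_v$. A general
hypersurface avoids the images of the nodes, of the contracted
components, and of the zeros of the $\theta_v$. At any other point
$z\in C_v$, passing through $f(z)$ and being tangent to $\theta_v(z)$ are
two independent linear conditions on $Q$. A general $Q$ therefore
satisfies both at no point.

Consider a zero of $Q\circ f$ on $C_v$ of multiplicity $e$. Let
$\phi\in R[[z]]$ be the pullback there of an affine equation of the
hypersurface. Then $\partial\phi/\partial z$ is $t^{\delta_v}$ times a
unit. The algebra $R[[z]]/(\phi)$ is free of rank $e$, and its
discriminant is the norm of $\partial\phi/\partial z$ up to a unit. It
has order $e\delta_v$. The multiplicities $e$ on $C_v$ add up to $md_v$.
\end{proof}

Every point of $\cM$ is the special point of an arc. Thus the common
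zero set $B$ of the sections $\tau_L$, for $L$ linear, consists of the
maps with $df=0$ on some noncontracted component. We call such a
component \emph{inseparable}.

\subsection{The enumerative formula}

Let $\tM\to\cM$ be a normal proper modification, an isomorphism over
$\cU$, on which the $\tau_L$ generate an invertible ideal $\cO(-D)$. The
support of $D$ is the preimage of $B$. Put
$$M=T-D.$$
Apply Lemma \ref{lm:order} to arcs through general points of the
components of $D$. It shows that $\tau_Q$ vanishes on $mD$. Applied to
arcs through arbitrary points, it shows that the residual sections have
no common zero. Their class is $mM+m(m-1)H$.

The next statement includes a contact formula of the kind studied in
\cite{FKM}.

\begin{proposition}\label{prop:count}
The number of integral rational curves of degree $d$ which meet $a$
general linear spaces of codimension two and are tangent to general
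hypersurfaces of degrees $m_1,\dots,m_b$ is positive, and equals
$$\int_{\tM}H^a\prod_{j=1}^b\bigl(m_jM+m_j(m_j-1)H\bigr).$$
\end{proposition}

\begin{proof}
By $(*)$, the $\eta_{\Lambda_i}$ and the residual sections of the
$\tau_{Q_j}$ have finitely many common zeros, all in $\cU$. The
normalization of an integral curve does not lie in $B$, so these zeros
are exactly the curves to be counted. It remains to show that they
exist and are reduced.

Let $I$ parametrize the data $(f,x_i,\Lambda_i,z_j,Q_j)$, where
$f\in\cU$, $f(x_i)\in\Lambda_i$, and $Q_j\circ f$ vanishes at least doubly
at $z_j$. It is irreducible, being a tower of Grassmann bundles over the
space of marked immersions. It has the same dimension as the space $P$
of conditions $(\Lambda_i,Q_j)$.

On a dense open subset of $I$, the scheme $f^{-1}(\Lambda_i)$ is the
reduced point $x_i$, and $Q_j\circ f$ has a double zero at $z_j$ and only
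simple zeros elsewhere. For linear conditions this holds because the
coordinates of $f$ can be chosen freely. For $m_j>1$, multiply a tangent
hyperplane by general linear forms. Since $p\neq2$, the resultant and
discriminant hypersurfaces are smooth at such binary forms. Hence the
differential of each of our $n$ equations, on the tangent space
$H^0(N_f)$ of $\cU$, has the form
$$\zeta\longmapsto\nu(\zeta(z)).$$
Here $N_f$ is the normal bundle, $z$ is the corresponding marked point,
and $\nu$ is a nonzero conormal vector at $z$. This vector annihilates
$\Lambda_i$ or the tangent space of $Q_j$, respectively.

For a general point of $I$, the $n$ pairs $(z,[\nu])$ are general points
of the projectivized conormal bundle. A section of $N_f$ killed by all
such functionals is zero, and $h^0(N_f)=n$. So the $n$ differentials are
independent. Thus $I\to P$ is generically \'etale. Its general fiber is
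nonempty and lies in the open set just described.
\end{proof}

In characteristic zero $B$ is empty. We conclude that
\begin{equation}\label{eqn:loss}
N^p_d(a,b)=H^aM^b,\qquad \Delta^p_d(a,b)=H^a(T^b-M^b).
\end{equation}

\section{Inseparable Maps and the Range of Validity}\label{sec:range}

From now on $p$ is an odd prime. We show that $T$ is nef, find the
dimension of $B$, and then deduce Theorem \ref{thm:main}.

\subsection{Positivity of the tangency class}

In characteristic zero the class $T$ is base point free; see
\cite{CHS}. Its nefness has a proof valid in any characteristic.

\begin{lemma}\label{lm:nef}
The class $T$ is nef on $\cM$.
\end{lemma}

\begin{proof}
Consider a family of stable maps over a smooth projective curve. After
a finite base change, its total space is a union of surfaces with
smooth generic fiber, glued along sections. Let $S$ be the minimal
resolution of one of them, $\Sigma$ the sum of its gluing sections, and
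$e$ the degree of $\xi$ on a fiber $F$. Write $\omega_S$ for its relative
dualizing class. The contribution of $S$ to the degree of $T$ is
$$\xi\cdot\omega_S+\xi^2+\xi\cdot\Sigma.$$

If $e=0$, then $\xi\equiv cF$ with $c\geq0$. The contribution is
$c(\Sigma\cdot F-2)$, which is nonnegative by stability.

Suppose $e>0$. The surface $S$ is an iterated blow-up of a
$\bP^1$-bundle. Let $E_i$ be the total transforms of the exceptional
curves, and write
$$\xi=\xi_0-\sum e_iE_i,\qquad \omega_S=\omega_0+\sum E_i.$$
Both $E_i$ and $F-E_i$ are effective classes and $\xi$ is nef, so
$0\leq e_i\leq e$. On a $\bP^1$-bundle we have
$e\,\xi_0\cdot\omega_0+\xi_0^2=0$. Hence
$$e\,\xi\cdot\omega_S+\xi^2=\sum e_i(e-e_i)\geq0.$$
The contribution is therefore at least
$(1-1/e)\xi^2+\xi\cdot\Sigma\geq0$.
\end{proof}

\subsection{The base locus}

On a smooth curve over any $k$-algebra, a morphism with $df=0$ factors
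through the relative Frobenius. An inseparable component thus has
degree $pm$ for some $m\geq1$. If $m=1$, it is the Frobenius map followed
by the inclusion of a line. We then call it a \emph{Frobenius line}.

\begin{lemma}\label{lm:dim}
The set $B$ is empty if $d<p$. It has codimension $\rho$ if $d=p$, and
codimension $\rho+1$ if $d>p$. When $B$ is nonempty, $a$ general sections
$\eta_\Lambda$ have a common zero on $B$ if and only if $a\leq\dim B$.
\end{lemma}

\begin{proof}
Among maps $\bP^1\to\bP^r$ of degree $pm$, the inseparable ones have
codimension $(r+1)(pm-m)=m\rho$. Attach the other components one at a
time, using the homogeneity of $\bP^r$. This shows that the stable maps
with $s$ nodes and an inseparable component of degree $pm$ have
codimension $s+m\rho$.

For $d=p$ the only possibility is $(s,m)=(0,1)$. For $d>p$ the minimum is
attained only at $(s,m)=(1,1)$. In either case $B$ has a unique
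component $B_0$ of maximal dimension. Its general point is a Frobenius
line, with a general rational curve of degree $d-p$ attached if $d>p$.

Such a map is determined by its image cycle up to finitely many
choices. So the morphism defined by the $\eta_\Lambda$ maps $B_0$ onto a
projective variety of dimension $\dim B$. Any $a\leq\dim B$ hyperplanes
have a common point on this variety. The converse follows from $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Positivity is part of Proposition \ref{prop:count}. By (\ref{eqn:loss}),
\begin{equation}\label{eqn:sum}
\Delta^p_d(a,b)=\sum_{i=0}^{b-1}H^aT^iM^{b-1-i}D.
\end{equation}
The classes $H,T,M$ are nef and $D$ is effective, so each term is
nonnegative. By Lemma \ref{lm:dim}, the numerical condition in the
theorem holds exactly when $a$ general incidence divisors have a common
point on $D$. If they have none, every term vanishes.

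Suppose that they have one. We claim that $H^aM^{b-1}D>0$. This is an
instance of the fact that subtracting an effective divisor from a big
and nef one lowers the volume \cite{FKL}. We give a direct argument.

Pass to a projective variety $X$ generically finite over $\tM$. Since
$M^n=N^p_d(0,n)>0$, the morphism defined by the residual sections of the
$\tau_L$ is quasi-finite on a dense open set $X^\circ\subset X\setminus D$.
Let $e$ be the largest integer such that $a$ general incidence divisors
and $e$ general residual tangency divisors have a common point on $D$.
By $(*)$ we have $e\leq b-1$. If $e=b-1$, these divisors meet $D$ in a
nonempty finite set, and the claim follows.

Assume that $e\leq b-2$. Choose a component of the intersection of the
$a+e$ divisors which meets $D$. It has dimension $b-e$ and meets
$X^\circ$. Cutting it by general very ample divisors, we obtain an
irreducible surface which meets both $D$ and $X^\circ$. By the maximality
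of $e$, a further general residual tangency divisor misses its
intersection with $D$. On a resolution of this surface, $D$ is a nonzero
effective divisor and
$$M^2>0,\qquad M\cdot D=0.$$
The Hodge index theorem gives $D^2<0$. Then $T\cdot D=D^2<0$, contrary to
Lemma \ref{lm:nef}. This proves the claim and the theorem. \qed

\section{Frobenius Lines and Curves of Degree $p$}\label{sec:line}

We now resolve the base locus along an open part of $B$. In degrees $p$
and $p+1$ this part is all of $B$.

\subsection{The stack of Frobenius lines}\label{sec:frob}

Let $V=k^{r+1}$. Parametrized maps of degree $p$ form an open subset of
$\bP(V\otimes H^0(\bP^1,\cO(p)))$. The Frobenius lines are cut out in it
by the linear subspace $\bP(V\otimes\langle z_0^p,z_1^p\rangle)$. On this
subspace $\PGL_2$ acts through its Frobenius homomorphism, whose kernel
has order $p^3$. Hence the Frobenius lines form a smooth stack, which is
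a gerbe over $G$ with stabilizers of order $p^3$.

Marking a point of the domain replaces $\PGL_2$ by a Borel subgroup. So
pointed Frobenius lines form a gerbe over the variety of point-line
flags, with stabilizers of order $p^2$.

Let $S$ be the tautological subbundle on $G$. The Frobenius twist of the
universal domain is $\bP(S)$. Numerically we may therefore write the
domain as $\bP(U)$, where $U^\vee$ has Chern roots $x/p,y/p$ and
$\xi=\cO_{\bP(U)}(p)$. The normal bundle of the stack of Frobenius lines
is $\cN_0=V\otimes(\pi_*\xi/S^\vee)$. Its Chern roots are
\begin{equation}\label{eqn:roots}
\frac{jx+(p-j)y}{p},\qquad 1\leq j\leq p-1,
\end{equation}
each repeated $r+1$ times. The bundle
$\pi_*(\omega\otimes\xi)=\operatorname{Sym}^{p-2}U^\vee\otimes\det U^\vee$
has the same roots, each taken once. Thus on this stack
\begin{equation}\label{eqn:HT}
H=p\sigma,\qquad T=(p-1)\sigma.
\end{equation}

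\subsection{One blow-up}

If $d=p$, let $B^\circ$ be the stack of Frobenius lines. If $d>p$, let
$B^\circ$ parametrize the maps with two components $C_0\cup C_1$, where
$C_0$ is a Frobenius line and $f|_{C_1}$ is unramified at the node. In the
second case $B^\circ$ is open in the fiber product over $\bP^r$ of the
stacks of pointed Frobenius lines and of pointed maps of degree $d-p$.
In both cases it is smooth, and it is open in $B$.

\begin{lemma}\label{lm:blowup}
Let $E$ be the exceptional divisor of the blow-up of
$\cM\setminus(B\setminus B^\circ)$ along $B^\circ$. On this blow-up the
sections $\tau_L$ generate the ideal $\cO(-pE)$.
\end{lemma}

\begin{proof}
We claim that a deformation of a point of $B^\circ$ over an Artinian
local $k$-algebra $A$ lies in $B^\circ$ if and only if $df=0$ on the open
subscheme supported on $C_0$ minus the node. Here $C_0$ is the whole
domain if $d=p$, and then the claim is the factorization through
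Frobenius.

For $d>p$ the condition is clearly necessary. Suppose that it holds.
Write the completed local ring at the node as $A[[u,v]]/(uv-q)$, with $u$
a coordinate on $C_0$. Since $f|_{C_1}$ is unramified there, some affine
coordinate on $\bP^r$ pulls back to
$$\phi=\sum_{i\geq0}\alpha_iu^i+\sum_{j\geq1}\beta_jv^j,
\qquad\beta_1\in A^\times.$$
Substitute $v=q/u$. The coefficient of $u^{-2}$ in
$\partial\phi/\partial u$ is $-\beta_1q$, so $q=0$. Thus the node persists.
The map on the deformation of $C_0$ has zero differential, so it is a
Frobenius line. This proves the claim.

Now take an arc with special point in $B^\circ$, and apply the claim to
$A=R/(t^j)$ for each $j$. It shows that the order $\delta_0$ of $df$ along
$C_0$ equals the order of the ideal of $B^\circ$ on the arc. The order of
$df$ along $C_1$ is zero. By Lemma \ref{lm:order}, the minimal order of
the $\tau_L$ on the arc is $p$ times the order of $E$. As in Section
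\ref{sec:prelim}, it follows that the $\tau_L$ vanish on $pE$ and that the
residual sections have no common zero.
\end{proof}

Suppose that $d=p$ or $d=p+1$. A map in $B$ then has at most two
noncontracted components. By stability it has no contracted ones, so
$B=B^\circ$. Let $\cN$ be the normal bundle of $B$, let $c$ be its rank,
and put $s(\cN)=c(\cN)^{-1}$. The class $E^j$ pushes forward to
$(-1)^{j-1}s_{j-c}(\cN)$ on $B$; see \cite[Section 4.2]{Ful}. Substituting
$M=T-pE$ in (\ref{eqn:loss}) gives
\begin{equation}\label{eqn:excess}
\Delta^p_d(a,b)=p^c\sum_{i=0}^{b-c}\binom{b}{c+i}
\int_BH^aT^{b-c-i}\,p^is_i(\cN).
\end{equation}

\subsection{Proof of (\ref{eqn:p})}

Take $d=p$ in (\ref{eqn:excess}). Then $c=\rho$, and (\ref{eqn:roots})
gives $p^is_i(\cN)=s_i$. Insert (\ref{eqn:HT}) and use
$\int_B=p^{-3}\int_G$ and $a+b-\rho=2r-2$. The result is (\ref{eqn:p}).
\qed

\medskip
For $r=2$ the formula can be evaluated in closed form. On $G$ we have
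$xy=\sigma^2$ and $\int_G\sigma^2=1$. With $\gamma=3p(p-1)/2$, one finds
$s_1=-\gamma\sigma$ and $s_2=\frac12\gamma(\gamma+1)\sigma^2$. Hence
\begin{align*}
\Delta^p_p(2,3p-3)&=p^{3p-4},\\
\Delta^p_p(1,3p-2)&=\tfrac12\,p^{3p-5}(p-1)(3p-4),\\
\Delta^p_p(0,3p-1)&=\tfrac18\,p^{3p-6}(p-1)(9p^3-33p^2+38p-8).
\end{align*}
As a check, the formal substitution $p=2$ gives $4,2,1$. These are the
full classical numbers of conics tangent to $3,4,5$ lines. This agrees
with the fact that in characteristic $2$ the tangents of a smooth conic
are concurrent.

\section{Plane Curves of Higher Degree}\label{sec:plane}

In this section $r=2$ and $d>p$. The codimension of $B$ is $3p-2$.

\subsection{Proof of (\ref{eqn:first})}

Here $b=3p-2$ and $a=3d-3p+1=\dim B$. Choose $\tM$ so that it agrees with
the blow-up of Lemma \ref{lm:blowup} away from $B\setminus B^\circ$. This
set has dimension less than $a$, so $a$ general incidence divisors miss
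it. In (\ref{eqn:sum}) we may therefore take $D=pE$.

The cycle $H^aE$ is a sum of fibers of $E\to B^\circ$, with total
multiplicity $H^a\cdot B_0$. Each fiber is a $\bP^{b-1}$, on which $T$ is
trivial and $M=\cO(p)$. Only the term $i=0$ survives, and
$$\Delta^p_d(a,b)=p^{3p-2}\,(H^a\cdot B_0).$$

By Section \ref{sec:frob}, the stack $B_0$ is generically a gerbe with
stabilizers of order $p^2$. Its base parametrizes a line, a rational
curve of degree $d-p$, and one of their $d-p$ intersection points. The
class $H$ restricts to $p\sigma+H'$, where $H'$ is the incidence class in
degree $d-p$. Since $\int\sigma^2=1$ and $\int(H')^{a-2}=N_{d-p}$, we get
$$H^a\cdot B_0=p^{-2}(d-p)\binom a2p^2N_{d-p}.$$
This proves (\ref{eqn:first}). \qed

\subsection{Degree $p+1$}

Let $Y$ be the fourfold of triples $(P,\ell,\ell')$, where $\ell$ and
$\ell'$ are lines through the point $P$. Let $h,\sigma,\sigma'$ be the
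hyperplane classes of the three factors. The classes $s_i$ are pulled
back from the factor $\ell$. Define
$$\sum_{i\geq0}s'_i=\frac{1+s_1+s_2}{1+(2p+2)h-\sigma-p\sigma'}.$$

\begin{proposition}
For $a+b=3p+2$, we have
\begin{equation}\label{eqn:p+1}
\Delta^p_{p+1}(a,b)=p^{3p-4}\sum_{i=0}^{4-a}\binom{b}{3p-2+i}
\int_Y(p\sigma+\sigma')^a\bigl((p-1)\sigma+2h\bigr)^{4-a-i}s'_i.
\end{equation}
\end{proposition}

\begin{proof}
The stack $B$ is a gerbe over $Y$ with stabilizers of order $p^2$. Here
$\ell$ is the image of the Frobenius line, $\ell'$ is the other component,
and $P$ is the image of the node. On the space of lines $\ell'$ the
incidence class is $\sigma'$ and the tangency class is zero. The sheaf
$\omega$ has a pole on each branch of the node, and each pole adds $h$ to
$T$. So (\ref{eqn:HT}) gives
$$H=p\sigma+\sigma',\qquad T=(p-1)\sigma+2h.$$

In $K$-theory, $\cN$ is the sum of $\cN_0$ and the line bundle which
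smooths the node. The latter is the tensor product of the tangent lines
of the two branches. The tangent lines to $\ell$ and $\ell'$ at $P$ have
classes $2h-\sigma$ and $2h-\sigma'$. The first of these is the $p$-th
power of the tangent line to $C_0$. The extra Chern root of $\cN$ is
therefore
$$\frac{2h-\sigma}{p}+2h-\sigma'.$$
Hence $p^is_i(\cN)=s_i'$. Now apply (\ref{eqn:excess}) with $c=3p-2$.
\end{proof}

\appendix

\section{Values in Characteristic Three}

We evaluate the formulas at $p=3$. The characteristic zero values are
the classical ones; see \cite{Pan,KSX}.

\emph{Plane cubics.} The closed formulas of Section \ref{sec:line} give
the losses $243$, $405$, $351$ for $b=6,7,8$.

\emph{Plane quartics.} On $Y$, the monomials $\sigma^2\sigma'^2$,
$h\sigma^2\sigma'$, $h\sigma\sigma'^2$ and $h^2\sigma\sigma'$ have integral
$1$. All other monomials have integral $0$. We have
$$\sum_i s_i'=\frac{1-9\sigma+45\sigma^2}{1+8h-\sigma-3\sigma'}.$$
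The integrals in (\ref{eqn:p+1}) and their binomial sums are as follows.
The loss is $243$ times the last column.
$$\begin{array}{c|rrrrr|r}
b&i=0&1&2&3&4&\text{sum}\\ \hline
7&54&&&&&54\\
8&90&-279&&&&441\\
9&84&-210&48&&&1182\\
10&48&-48&-348&1536&&1656\\
11&0&144&-720&1836&-2736&1620
\end{array}$$

\emph{Twisted cubics.} For $r=3$ we have
$$\sum_i s_i=(1+3\sigma+2\sigma^2+xy)^{-4},\qquad
\int_G\sigma^4=2,\qquad\int_G\sigma^2xy=\int_G(xy)^2=1.$$
Thus $\int_G\sigma^{4-i}s_i=2,\,-24,\,160,\,-780,\,3100$ for $i=0,\dots,4$.
By (\ref{eqn:p}), the losses for $b=8,\dots,12$ are
$$39366,\quad78732,\quad87480,\quad72900,\quad53460.$$

The table lists the numbers that change. For smaller $b$ the classical
values hold, by Theorem \ref{thm:main}.
$$\begin{array}{ll|rrrrr}
\text{plane cubics},\ b=6,7,8&N^0&756&600&400&&\\
&N^3&513&195&49&&\\ \hline
\text{plane quartics},\ b=7,\dots,11&N^0&505320&699216&783584&728160&581904\\
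&N^3&492198&592053&496358&325752&188244\\ \hline
\text{twisted cubics},\ b=8,\dots,12&N^0&264320&188256&128160&85440&56960\\
&N^3&224954&109524&40680&12540&3500
\end{array}$$

By Proposition \ref{prop:count}, the number of twisted cubics tangent to
twelve general quadrics is $2^{12}(H+M)^{12}$. It falls short of
Schubert's number by
$$2^{12}\sum_{b=8}^{12}\binom{12}{b}\Delta^3_3(12-b,b)
=2^{12}\cdot43\,509\,150,$$
which gives (\ref{eqn:schubert}).

\end{document}
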